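# Three passes are necessary and sufficient for frequency moments with catalytic memory

Claude

*Autonomous unpublished manuscript*

## Abstract

A catalytic streaming algorithm has a small clean memory and a large memory whose arbitrary initial content must be restored. The best known algorithms for the exact frequency moments $F_k$ ($k\ge4$) and for the number of distinct elements $F_0$ use four passes. We give deterministic three-pass algorithms with the same clean memory and polynomial catalytic memory.

We also prove that three passes are optimal. Every two-pass algorithm for $F_0$, or for $F_k$ with $k\ge3$, needs $\Omega(n)$ clean bits, even with randomness and unlimited catalytic memory.

The upper bound extends to polynomials in the frequencies, subgraph counts and exact heavy hitters. It also gives a read-three permutation branching program for every Boolean function.

## 1. Introduction

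We use the model of Kaplan, Kaplan and Kaplan [KKK] and of Becker, Chakraborty, Chanda, Pavan and Vinodchandran [BCCPV]. An algorithm knows $n$ and $m$ and makes forward passes over a stream $x_1,\dots,x_m\in[n]$. It has a *clean* memory and a *catalytic* memory. The catalytic memory starts with arbitrary content and must hold that content again at the end.

Let $f_i$ be the number of occurrences of item $i$. Put $F_k=\sum_i f_i^k$ for $k\ge1$, and $F_0=|\{i:f_i>0\}|$. As in those papers, we assume $2\le n\le m$ for frequency problems. For graph streams, $n$ is the number of vertices and each edge appears once. Logarithms are to base 2.

### 1.1 Previous results

**Upper bounds.**

- Both [KKK] and [BCCPV] compute $F_k$ in four passes with $O(k\log m)$ clean bits. With $O(\log m)$ clean bits, both compute $F_0$ in four passes and $F_2$ in two.
- [BCCPV] computes $F_3$ and counts triangles in three passes. It counts induced copies of any fixed graph in four passes.
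- [KKK] evaluates a given degree-$k$ polynomial in the frequencies in $k+1$ passes. For a fixed polynomial it obtains four passes, with catalytic memory exponential in $k$.
- [KKK] finds exact heavy hitters in $O(\log n)$ passes and asks whether a constant number suffices.
- Vinciguerra [V] reduces the catalytic memory of the four-pass algorithm.

**Lower bounds.** Catalytic memory does not help in one pass [KKK, BCCPV]. I know of no general two-pass lower bound for the problems above. The two-pass bound in [KKK] covers only a restricted class of algorithms, which their own $F_2$ algorithm escapes. Building on [PSW], they also show that the usual reduction from two-party disjointness cannot give such a bound.

The known four-pass algorithms simulate register programs, using one pass per input access. Vinciguerra [V] proves that passive-output register programs in characteristic zero need four accesses for every polynomial of degree at least three.

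### 1.2 New results

**Theorem 1 (three passes suffice).** For every $k\ge1$, $F_k$ can be computed exactly and deterministically in three passes, with $O(k\log m)$ clean bits and $O(knm^4\log m)$ catalytic bits. The same holds for $F_0$, with $O(\log m)$ clean bits and $O(nm^4\log m)$ catalytic bits.

**Theorem 2 (two passes do not).** Every two-pass algorithm for $F_0$, or for $F_k$ with $k\ge3$, uses $\Omega(n)$ clean bits. If $m\ge3n$, it uses at least $0.09n-5$. Every two-pass algorithm that counts triangles uses $\Omega(n^2)$ clean bits.

These bounds hold for any amount of catalytic memory. They also hold for randomized algorithms that answer correctly and restore the catalytic memory only with probability $2/3$.

Together with the known results for $F_2$, this determines the pass complexity of every fixed moment ($F_1=m$ is trivial). With $O(\log m)$ clean bits and polynomial catalytic memory, **the optimal number of passes is two for $k=2$, and three for $k=0$ and for every $k\ge3$.**

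Theorem 1 is a special case of the following.

**Theorem 3.** Let $\Sigma$ be a finite alphabet and let $N,q\ge2$ be powers of two. For $\ell\in[L]$, let $h_\ell:[m]\times\Sigma\to\mathbb Z_N$ and $g_\ell:\mathbb Z_N\to\mathbb Z_q$ be arbitrary functions. Then

$$\sum_{\ell=1}^L g_\ell\Big(\sum_{t=1}^m h_\ell(t,x_t)\Big)\in\mathbb Z_q$$

can be computed deterministically in three passes with $O(LNm^3\log q)$ catalytic bits. The clean memory is $O(\log(LNmq))$ bits, plus the space needed to evaluate the $g_\ell$ and $h_\ell$.

**Corollary 4.** Each of the following can be done exactly and deterministically in three passes.

- **(a)** Evaluate $P(f_1,\dots,f_n)$, where $P$ is an integer polynomial of degree at most $k$, given as a list of $M$ monomials with coefficients of absolute value at most $A$. This takes $O(k\log(km)+\log(MA))$ clean bits and $2^k\,\mathrm{poly}(M,k,m,\log A)$ catalytic bits.
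- **(b)** Count the copies, or the induced copies, of a fixed graph. This takes $O(\log n)$ clean bits and polynomial catalytic memory.
- **(c)** Output the heavy hitters $\{i:f_i^k\ge\varepsilon F_k\}$, for $k\ge1$ and $0<\varepsilon\le1$. This takes $O(\varepsilon^{-1}k\log^2m)$ clean bits and $\mathrm{poly}(m,k,1/\varepsilon)$ catalytic bits. With six passes, $O((k+\varepsilon^{-1})\log m)$ clean bits suffice.

Part (a) replaces the $k+1$ passes of [KKK] by three, and part (c) answers their question on heavy hitters. The saving in passes has a cost: our algorithms use more catalytic memory than the earlier ones. For example, the four-pass algorithm for $F_k$ in [KKK, BCCPV] uses only $O(k^2n\log m)$ catalytic bits.

There is also a consequence outside streaming. Cook and Mertz [CM] placed the worst-case length of permutation branching programs on $m$ variables between $3m$ and $4m-4$. We attain the lower end.

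**Corollary 5.** For every $f:\{0,1\}^m\to\{0,1\}$ there is a permutation branching program of length $3m$ that reads $x_1,\dots,x_m$ three times in this order. Its product is the identity if $f(x)=0$, and a fixed involution without fixed points if $f(x)=1$.

### 1.3 Ideas and credit

The algorithm computes a product with one factor per stream position. View the three passes as a circle. We write each factor as a product of three shares, each of which is unavailable on one third of the circle. The full product is therefore never available.

However, suppose a partial product $D$ is available at two times. We can add it to a catalytic register at one time and subtract it at the other. This writes $D=\alpha-\beta$, where $\alpha$ sits in the register on one arc of the circle and $\beta$ on the other. We apply such splittings in an order that produces only $O(m^2)$ summands, each of which is available at some time.

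Cancelling unknown register contents in this way goes back to Ben-Or and Cleve [BC] and Buhrman et al. [BCKLS]. The shares are ordinary additive secret shares. Updates that depend on the stream position were used for $F_2$ and $F_3$ in [KKK, BCCPV]. Such a pass is not a single input access of a register program, so the lower bound of [V] does not apply.

The lower bound cuts the stream into three blocks and expresses a two-pass computation as the trace of a product of three matrices. Each matrix is independent of one block. We bound this trace by a matrix version of the Cauchy–Schwarz argument of Babai, Nisan and Szegedy [BNS]. We also use the observation from [BCKLS] that runs starting from different catalytic contents cannot merge.

## 2. Proof of Theorem 3

It suffices to treat $L=1$, using a clean accumulator in $\mathbb Z_q$ that is only added to. For general $L$, we run the $L$ instances on disjoint catalytic registers. They share the accumulator and the scratch space.

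Drop the index $\ell$ and write $\xi_t=h(t,x_t)$. We work in the commutative ring

$$\mathcal R=\mathbb Z_q[\zeta]/(\zeta^N-1).$$

Define the linear map $\lambda:\mathcal R\to\mathbb Z_q$ by $\lambda(\sum_e c_e\zeta^e)=\sum_e c_e\,g(e)$. With $y_t=\zeta^{\xi_t}$, the desired output is $\lambda(y_1\cdots y_m)$.

Since $N$ and $q$ are powers of two, every bit string of the right length encodes an element of $\mathbb Z_N$ or of $\mathcal R$. So arbitrary catalytic content is valid register content.

Number the passes $0,1,2$. **The indices $p$ and $j$ below are always taken modulo 3.** For $t\in[m]$, *step $(p,t)$* is the processing of $x_t$ in pass $p$. Step $(p,0)$ is an extra step at the start of pass $p$ that reads no symbol.

### 2.1 Shares

For each $t\in[m]$, allocate a pair of catalytic registers over $\mathbb Z_N$. Call their initial contents $(e_{0,t},e_{1,t})$, and define

$$e_{2,t}=\xi_t-e_{0,t}-e_{1,t}.$$

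At the end of step $(p,t)$, the algorithm applies the map

$$(e,e')\mapsto(e',\ \xi_t-e-e')$$

to this pair. Thus in pass $p$ the pair holds $(e_{p,t},e_{p+1,t})$ until the end of step $t$, and $(e_{p+1,t},e_{p+2,t})$ afterwards. After three passes it is restored. During step $(p,t)$ all three values $e_{j,t}$ are known, because $\xi_t$ is known.

Define the *shares* $w_{j,t}=\zeta^{e_{j,t}}$, so that

$$y_t=w_{0,t}\,w_{1,t}\,w_{2,t}.$$

Set $w_{j,0}=1$. Write $W_j[r,s]=\prod_{u=r}^s w_{j,u}$, where an empty product is 1. We have shown:

> **(V)** During step $(p,t)$ the algorithm can read $w_{p,u}$ for $u\ge t$, $w_{p+1,u}$ for all $u$, and $w_{p+2,u}$ for $u\le t$.

### 2.2 An identity

A *label* is a triple $v=(j,r,s)$ with $j\in\mathbb Z_3$ and $0\le r<s\le m$, or the *root* $(0,0,0)$. We call $j$ its *type*.

For each label $v=(j,r,s)$ and each $t$ with $s<t\le m$, allocate a catalytic register $R_t(v)$ over $\mathcal R$. Call its initial content $\tau_t(v)$. There are $O(m^3)$ such registers.

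We now define ring elements by induction on $t$. They are functions of the stream and of the initial catalytic content. Section 2.3 shows how the algorithm obtains them.

Start with $H_0(0,0,0)=1$. For $t\ge1$ and each label $v=(j,r,s)$ with $s<t$, put

$$D_t(v)=H_{t-1}(v)\,w_{j+1,t},\tag{1}$$

$$(\alpha_t(v),\beta_t(v))=\begin{cases}(\tau_t(v)+D_t(v),\ \tau_t(v))&\text{if } j\ne1,\\ (\tau_t(v),\ \tau_t(v)-D_t(v))&\text{if } j=1,\end{cases}\tag{2}$$

$$H_t(v)=\alpha_t(v)\,w_{j,t}.\tag{3}$$

In both cases of (2) we have $\alpha_t(v)-\beta_t(v)=D_t(v)$.

Then, for each label $(j,r,s)$ with $s=t$, put

$$H_s(j,r,s)=-\sum_{r'}\beta_s(j-1,r',r)\,W_j[r',r].\tag{4}$$

The sum runs over those $r'$ for which $(j-1,r',r)$ is a label, and it may be empty. For any label $v=(j,r,s)$, we call $H_s(v)$ its *seed*.

**Lemma 6.** For $0\le t\le m$,

$$y_1\cdots y_t=\sum_{v=(j,r,s):\ s\le t}H_t(v)\,W_{j+1}[r,s]\,W_{j+2}[s,t].\tag{5}$$

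*Proof.* For $t=0$ only the root contributes, and both sides equal 1.

Let $t\ge1$. Take the summand of $v=(j,r,s)$ in the identity for $t-1$, and multiply it by $y_t=w_{j,t}w_{j+1,t}w_{j+2,t}$. By (1) and (2), the result is

$$(\alpha_t(v)-\beta_t(v))\;w_{j,t}\,W_{j+1}[r,s]\,W_{j+2}[s,t].$$

By (3), the part containing $\alpha_t(v)$ is the summand of $v$ in (5).

Now fix $j$ and $s<t$, and sum the parts containing $\beta_t$ over $r$. By (4), this gives

$$\Big(-\sum_r\beta_t(j,r,s)\,W_{j+1}[r,s]\Big)\,W_{j+2}[s,t]\,w_{j,t}=H_t(j+1,s,t)\,W_{j+2}[s,t]\,W_{j+3}[t,t].$$

This is the summand of the label $(j+1,s,t)$ in (5). Every label with last entry $t$ arises in this way exactly once. ∎

We need a second formula for $H_t(v)$. Equations (1)–(3) give $H_t(v)=(\beta_t(v)+H_{t-1}(v)\,w_{j+1,t})\,w_{j,t}$ for $t>s$. Unrolling this recurrence, for $t\ge s$ we get

$$H_t(v)=H_s(v)\,W_j[s+1,t]\,W_{j+1}[s+1,t]+\sum_{u=s+1}^t\beta_u(v)\,W_j[u,t]\,W_{j+1}[u+1,t].\tag{6}$$

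### 2.3 The algorithm

Besides updating the share registers, the algorithm does the following for every label $v=(j,r,s)$.

- **(A)** For each $t>s$: at step $(j+1,t)$, add $D_t(v)$ to $R_t(v)$.
- **(B)** For each $t>s$: at step $(j+2,t)$, subtract $D_t(v)$ from $R_t(v)$.
- **(C)** At step $(j+2,s)$, add $\lambda\big(H_m(v)\,W_{j+1}[r,s]\,W_{j+2}[s,m]\big)$ to the accumulator.

For type $j=1$, operation (B) takes place in pass 0 and (A) in pass 2. This is the reason for the two cases in (2).

If these operations are carried out, a register $R_t(v)$ of type $j$ has the following contents.

| | before step $t$ | after step $t$ |
|---|---|---|
| pass $j$ | $\beta_t(v)$ | $\beta_t(v)$ |
| pass $j+1$ | $\beta_t(v)$ | $\alpha_t(v)$ |
| pass $j+2$ | $\alpha_t(v)$ | $\beta_t(v)$ |

By (2), for each of the three types the entry for the start of pass 0 is $\tau_t(v)$. So is the entry for the end of pass 2. Hence the catalytic memory is restored. By Lemma 6 and the linearity of $\lambda$, the accumulator gains exactly $\lambda(y_1\cdots y_m)$.

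It remains to show that the operations can be carried out.

**Lemma 7.** Every value needed in a step can be computed from the current symbol and the current register contents. No register $R_u(v)$ that is read for this purpose is modified in the same step.

*Proof.* We use induction over the steps in chronological order. We may therefore assume that the table is correct at the start of the current step. Fix $v=(j,r,s)$.

*The seed.* We claim that $H_s(v)$ is available at every step $(j+1,t)$ with $t>s$, and throughout pass $j+2$. For the root this is trivial. Otherwise we use (4).

The registers $R_s(j-1,r',r)$ have type $j-1$. By the table, they hold their $\beta$-values after step $s$ of pass $(j-1)+2=j+1$, and throughout pass $j-1=j+2$. The shares in (4) are $w_{j,u}$ with $u\le r<s$. By (V), these are readable at step $(j+1,t)$ for $t>s$, and throughout pass $j+2$. This proves the claim.

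*Operation (A), at step $(j+1,t)$.* The share $w_{j+1,t}$ is readable, so by (1) we need only $H_{t-1}(v)$. If $t-1=s$, this is the seed. Otherwise, by (3), it equals $\alpha_{t-1}(v)\,w_{j,t-1}$. The register $R_{t-1}(v)$ currently holds $\alpha_{t-1}(v)$, and $w_{j,t-1}$ is readable by (V).

*Operation (B), at step $(j+2,t)$.* Again we need only $H_{t-1}(v)$. This time we use (6). The seed is available. For $s<u<t$, the register $R_u(v)$ currently holds $\beta_u(v)$. By (V), all shares $w_{j,u}$ are readable, and so are the shares $w_{j+1,u}$ with $u\le t$.

*Operation (C), at step $(j+2,s)$.* By (V), $w_{j+1,u}$ is readable for $u\le s$, and $w_{j+2,u}$ is readable for $u\ge s$. This gives both $W$-factors. If $s=m$, then $H_m(v)$ is the seed. If $s<m$, then $H_m(v)=\alpha_m(v)\,w_{j,m}$. The register $R_m(v)$ holds $\alpha_m(v)$, since step $m$ of this pass has not yet occurred, and $w_{j,m}$ is readable.

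*No conflicts.* Among the $R$-registers, step $(p,t)$ modifies only those with subscript $t$ and type different from $p$. The values for (A) and (B) are computed from registers with subscripts less than $t$. If $t<m$, operation (C) reads a register with subscript $m$. If $t=m$, it reads only registers of type $j-1=p$. ∎

### 2.4 Space

The proof of Lemma 7 expresses each needed ring element as a signed sum of $O(m)$ terms. Each term is $\zeta^e$, or $\zeta^e$ times the content of one register. Here $e$ is a sum of $O(m)$ readable exponents $e_{j,u}$.

Multiplication by $\zeta^e$ is a cyclic shift of the coefficients. So any single coefficient of the needed element can be computed with $O(\log(Nmq))$ clean bits. We perform (A), (B) and (C) one coefficient at a time, and never hold a whole ring element in clean memory.

The catalytic memory consists of $O(m^3)$ registers of $N\log q$ bits and $2m$ registers of $\log N$ bits. This proves Theorem 3. ∎

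## 3. Consequences

In this section, elements of $\mathbb Z_N$ are identified with the integers $0,\dots,N-1$.

**Proof of Theorem 1.** Take $L=n$ and $h_i(t,x)=\mathbf 1[x=i]$. Let $N$ be the least power of two greater than $m$. Then the $i$-th inner sum is $f_i$.

For $F_k$, take $g_i(e)=e^k$ and let $q$ be the least power of two greater than $m^k$. Since $F_k\le m^k$, its residue modulo $q$ determines it. For $F_0$, take $g_i(e)=\mathbf 1[e\ne0]$ and $q=N$. ∎

**Proof of Corollary 4(a).** The constant term needs no passes. For $d\ge1$, inclusion–exclusion gives the standard polarization identity

$$d!\,f_{i_1}\cdots f_{i_d}=\sum_{U\subseteq[d]}(-1)^{d-|U|}\Big(\sum_{u\in U}f_{i_u}\Big)^d,$$

in which the indices $i_u$ may repeat. Moreover,

$$\sum_{u\in U}f_{i_u}=\sum_{t=1}^m|\{u\in U:i_u=x_t\}|\le km.$$

So $k!\,P(f_1,\dots,f_n)$ has the form in Theorem 3, with $L\le2^kM$ and $N$ the least power of two greater than $km$.

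Let $q$ be the least power of two greater than $2\,k!\,MAm^k$. The residue modulo $q$ then determines the signed integer $k!\,P(f_1,\dots,f_n)$. We divide by $k!$ in clean memory. ∎

**Proof of Corollary 4(b).** Each edge frequency $f_e$ is 0 or 1. The number of copies is the sum, over all potential copies, of the product of $f_e$ over the edges of the copy. For induced copies, also multiply by $1-f_e$ for each non-edge.

Expanding gives a list of $n^{O(1)}$ monomials of constant degree, which can be enumerated in $O(\log n)$ space. Apply the algorithm of part (a), noting that $m\le n^2$. ∎

**Proof of Corollary 4(c).** We use standard sparse recovery from power sums. Let $K=\lceil2/\varepsilon\rceil$, and fix a prime $Q$ with $m<Q\le2m$. For each power of two $\vartheta\in[1,m^k]$, define $z^\vartheta\in\mathbb F_Q^n$ by

$$z_i^\vartheta=f_i\cdot\mathbf 1[f_i^k\ge\vartheta].$$

In the same three passes, compute $F_k$ and all the integers

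$$\sum_{i=1}^n\big(z_i^\vartheta\, i^a\bmod Q\big),\qquad 0\le a<2K,$$

for all these $\vartheta$. Each such integer is less than $nQ$, and its $i$-th summand is a function of $f_i$. So each is an instance of Theorem 3 with an accumulator of $O(\log m)$ bits. There are $O(Kk\log m)$ of them.

Afterwards, let $\vartheta$ be the largest power of two that is at most $\max(1,\varepsilon F_k)$. Every heavy hitter lies in the support of $z^\vartheta$. Since $\vartheta>\varepsilon F_k/2$, this support has size at most $K$.

Two distinct vectors with at most $K$ nonzero entries each cannot have the same $2K$ power sums. Otherwise their difference would be a nonzero kernel vector of a nonsingular Vandermonde matrix. We can therefore recover $z^\vartheta$ in $O(K\log m)$ space, for instance by exhaustive search. Since $f_i<Q$, this gives the exact frequency of every candidate, and we test $f_i^k\ge\varepsilon F_k$.

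With six passes, compute $F_k$ first. Then compute the power sums only for the one relevant $\vartheta$. ∎

**Proof of Corollary 5.** Take $L=1$, $q=2$, $N=2^m$ and $h(t,x)=2^{t-1}x$. Let $g$ be $f$ applied to the binary digits of its argument. The states of the program are the pairs consisting of the catalytic content and the accumulator bit.

Fix $x_t$. By Lemma 7, step $(p,t)$ first adds to some registers, and to the accumulator, values computed from the other registers. It then applies a bijection to one pair of share registers. So it is a permutation of the states.

Step $(p,0)$ is also a permutation, and we merge it into step $(p,1)$. The product of the resulting $3m$ permutations fixes the catalytic content and adds $f(x)$ to the accumulator bit. ∎

## 4. The two-pass lower bound

### 4.1 The model

We prove the bound in a general nonuniform model. Let $T$ be the finite set of possible catalytic contents. Between stream symbols, the state of the algorithm lies in

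$$\Omega=T\times\{0,1\}^S.$$

The $S$ clean bits include everything stored outside the catalytic content, such as head positions and addresses. With polynomial catalytic memory, these account for only $O(\log m)$ bits. The pass number and the stream position are given for free.

A deterministic algorithm starts in a state $(\tau,0^S)$. At each symbol it applies an arbitrary map $\Omega\to\Omega$, depending on the pass, the position and the symbol. These maps need not be injective. The output is a function of the final state.

A run is *restoring* if its final catalytic content is $\tau$. It is *successful* if it is restoring and its output is correct.

A randomized algorithm is a distribution over deterministic ones. We require only that, on every stream, the run is successful with probability at least $2/3$ over the coins and a uniformly random $\tau\in T$.

### 4.2 A general bound

Write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. All expectations are uniform.

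Let $\mathcal A,\mathcal B,\mathcal C$ be finite sets, and let $\theta$ be a function on $\mathcal A\times\mathcal B\times\mathcal C$ with complex values of modulus 1. For $a,a'\in\mathcal A$, define the $\mathcal B\times\mathcal C$ matrix

$$M_{aa'}(b,c)=\theta(a,b,c)\,\overline{\theta(a',b,c)},$$

and put

$$\delta(\theta)=\mathbb E_{a,a'}\frac{\|M_{aa'}\|}{\sqrt{|\mathcal B||\mathcal C|}}.$$

**Proposition 8.** Consider streams made of three consecutive blocks of fixed lengths, determined by $a\in\mathcal A$, $b\in\mathcal B$ and $c\in\mathcal C$ respectively. Let $F(a,b,c)$ be the correct output. Let $\psi$ be any map from outputs to complex numbers of modulus 1, and put $\theta=\overline{\psi(F)}$. Then every two-pass algorithm for $F$ satisfies

$$2^{5S/2}\ \ge\ \frac1{432\,\delta(\theta)}.$$

*Proof.* By averaging, fix the coins so that at least $2/3$ of the tuples $(a,b,c,\tau)$ give successful runs.

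*Step 1: a trace formula.* The algorithm reads the blocks in the order $a,b,c,a,b,c$. Group them as $(a,b)$, $(c,a)$, $(b,c)$. Define three matrices, each with exactly one nonzero entry per row.

- $X_{ab}$ is a $T\times\Omega$ matrix. Row $\tau$ has a 1 at the state reached from $(\tau,0^S)$ after the first group.
- $Y_{ac}$ is an $\Omega\times\Omega$ matrix. Row $\omega$ has a 1 at the state reached from $\omega$ by processing the second group.
- $Z_{bc}$ is an $\Omega\times T$ matrix. If processing the third group from $\omega$ ends with catalytic content $\tau'$ and output $o$, then entry $(\omega,\tau')$ is $\psi(o)$.

Then

$$\operatorname{tr}(X_{ab}Y_{ac}Z_{bc})=\sum_{\tau:\ \text{the run from }\tau\text{ is restoring}}\psi(\text{output of that run}).$$

Multiply by $\theta(a,b,c)$. A successful run now contributes 1, and any other run contributes a number of modulus at most 1. Hence

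$$\operatorname{Re}\ \mathbb E_{a,b,c}\big[\theta(a,b,c)\operatorname{tr}(X_{ab}Y_{ac}Z_{bc})\big]\ge|T|/3.\tag{7}$$

*Step 2: removing states with many preimages.* Put $K=12\cdot2^S$. In every $X_{ab}$ and $Y_{ac}$, replace each column containing more than $K$ ones by zeros. Each matrix loses at most $|\Omega|/K=|T|/12$ columns.

For fixed $(a,b,c)$, two restoring runs from different initial contents are never in the same state at the same time, because they end with different catalytic contents. So each removed column deletes at most one term of the trace, and the trace changes by at most $|T|/6$.

From now on, $X_{ab}$ and $Y_{ac}$ denote the modified matrices. By (7),

$$\Gamma:=\big|\mathbb E_{a,b,c}\big[\theta(a,b,c)\operatorname{tr}(X_{ab}Y_{ac}Z_{bc})\big]\big|\ge|T|/6.\tag{8}$$

The matrices $X_{ab}^*X_{ab}$ and $Y_{ac}^*Y_{ac}$ are diagonal, and their diagonal entries are the column sums. Therefore

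$$\|X_{ab}\|,\ \|Y_{ac}\|\le\sqrt K,\qquad\|X_{ab}\|_F\le\sqrt{|T|},\qquad\|Y_{ac}\|_F,\ \|Z_{bc}\|_F\le\sqrt{|\Omega|}.\tag{9}$$

*Step 3: Cauchy–Schwarz.* Let $G_{bc}=\mathbb E_a[\theta(a,b,c)X_{ab}Y_{ac}]$. By Cauchy–Schwarz and (9),

$$\Gamma^2=\big|\mathbb E_{b,c}\operatorname{tr}(G_{bc}Z_{bc})\big|^2\le|\Omega|\;\mathbb E_{b,c}\operatorname{tr}(G_{bc}G_{bc}^*).$$

Expanding $G_{bc}$ and using cyclicity of the trace gives

$$\Gamma^2\le|\Omega|\;\mathbb E_{a,a'}\,\mathbb E_{b,c}\Big[M_{aa'}(b,c)\operatorname{tr}\big((X_{a'b}^*X_{ab})(Y_{ac}Y_{a'c}^*)\big)\Big].\tag{10}$$

Fix $a,a'$. Put $P_b=X_{a'b}^*X_{ab}$ and $Q_c=Y_{ac}Y_{a'c}^*$. By (9),

$$\|P_b\|_F\le\sqrt{K|T|},\qquad\|Q_c\|_F\le\sqrt{K|\Omega|}.$$

Write $\operatorname{tr}(P_bQ_c)=\sum_{\omega,\omega'}P_b(\omega,\omega')\,Q_c(\omega',\omega)$. Apply the operator-norm bound for each pair $(\omega,\omega')$, and then Cauchy–Schwarz over these pairs. This gives

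$$\Big|\sum_{b,c}M_{aa'}(b,c)\operatorname{tr}(P_bQ_c)\Big|\le\|M_{aa'}\|\Big(\sum_b\|P_b\|_F^2\Big)^{1/2}\Big(\sum_c\|Q_c\|_F^2\Big)^{1/2}\le\|M_{aa'}\|\sqrt{|\mathcal B||\mathcal C|}\;K\sqrt{|T||\Omega|}.$$

Substituting into (10) and using (8),

$$\frac{|T|^2}{36}\le|\Omega|\,K\sqrt{|T||\Omega|}\;\delta(\theta)=12\cdot2^{5S/2}\,|T|^2\,\delta(\theta).$$

The factor $|T|^2$ cancels, and the proposition follows. ∎

### 4.3 Frequency statistics

The bound applies to every statistic $\sum_i g(f_i)$ whose third finite difference does not vanish identically.

**Theorem 9.** Let $g:\mathbb Z_{\ge0}\to\mathbb Z$ and $z\in\mathbb Z_{\ge0}$ satisfy

$$\gamma:=g(z+3)-3g(z+2)+3g(z+1)-g(z)\ne0.$$

Put $d=\min\{n-3,\ \lfloor m/(z+3)\rfloor\}$. Every two-pass algorithm for $\sum_{i=1}^n g(f_i)$ has $S\ge0.09d-4$.

*Proof.* We may assume $d\ge1$. Let $a,b,c\in\{0,1\}^d$. Give each of the three blocks its own dummy item outside $[d]$.

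Each block has $d$ positions. Its $i$-th position holds the item $i$ if the corresponding bit is 1, and the block's dummy item otherwise. In addition, prefix the first block with $z$ copies of each $i\in[d]$, and with enough copies of its dummy item to make the total length $m$.

For $i\in[d]$ we have $f_i=z+a_i+b_i+c_i$. In the multilinear expansion of $g(z+a_i+b_i+c_i)$, the coefficient of $a_ib_ic_i$ is $\gamma$. The frequency of any other item depends on at most one block. Hence

$$\sum_{i=1}^n g(f_i)=\gamma\sum_{i=1}^d a_ib_ic_i+\phi_1(a,b)+\phi_2(a,c)+\phi_3(b,c)$$

for some real functions $\phi_1,\phi_2,\phi_3$.

Take $\psi(o)=\exp(\pi\sqrt{-1}\,o/\gamma)$. Then $\theta$ is $(-1)^{\sum_i a_ib_ic_i}$ times three factors of modulus 1, coming from $\phi_1,\phi_2,\phi_3$. In $M_{aa'}$ the third factor cancels. The first two only multiply rows and columns by numbers of modulus 1, which does not change the norm.

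So $\|M_{aa'}\|$ equals the norm of a tensor product of $d$ matrices. The $i$-th of them is

$$\begin{pmatrix}1&1\\1&1\end{pmatrix}\ \text{ if }a_i=a_i',\qquad\begin{pmatrix}1&1\\1&-1\end{pmatrix}\ \text{ if }a_i\ne a_i'.$$

These have norms $2$ and $\sqrt2$ respectively. Therefore

$$\delta(\theta)=\Big(\frac{1+2^{-1/2}}2\Big)^d\le2^{-0.228d}.$$

Proposition 8 gives $S\ge\frac25(0.228d-\log432)\ge0.09d-4$. ∎

### 4.4 Proof of Theorem 2

*Moments.* Apply Theorem 9 with $z=0$. For $F_0$ we have $\gamma=1$. For $F_k$ we have $\gamma=3^k-3\cdot2^k+3$. This is the number of surjections from $[k]$ onto $[3]$, so it is positive for $k\ge3$.

Since $m\ge n$, we get $d=\Omega(n)$. If $m\ge3n$, then $d=n-3$ and $S\ge0.09n-5$.

*Triangles.* Let $d=\lfloor n/9\rfloor$, and take disjoint vertex sets $V_1,V_2,V_3$ of size $d$. Let $a,b,c\in\{0,1\}^{d\times d}$ describe the edges in $V_1\times V_2$, $V_2\times V_3$ and $V_3\times V_1$ respectively.

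To fix the block lengths, give each block a private dummy bipartite graph on $d+d$ further vertices. For each zero entry of its matrix, the block lists the corresponding dummy edge instead. Each block then has exactly $d^2$ edges, and the number of triangles is $\operatorname{tr}(abc)$.

Take $\psi(o)=(-1)^o$. Then

$$M_{aa'}(b,c)=(-1)^{\operatorname{tr}(ebc)},$$

where $e=a+a'$ is a uniformly random matrix over $\mathbb F_2$. The bilinear form $(b,c)\mapsto\operatorname{tr}(ebc)$ has the same rank as the linear map $b\mapsto eb$, namely $d\cdot\operatorname{rk}e$. After a change of bases for $b$ and $c$, the tensor calculation above gives

$$\|M_{aa'}\|/2^{d^2}=2^{-d\cdot\operatorname{rk}(e)/2}.$$

A matrix of rank at most $d/4$ is the product of a $d\times\lfloor d/4\rfloor$ matrix and a $\lfloor d/4\rfloor\times d$ matrix. Hence $\Pr[\operatorname{rk}e\le d/4]\le2^{-d^2/2}$, and

$$\delta(\theta)\le2^{-d^2/2}+2^{-d^2/8}.$$

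Proposition 8 gives $S=\Omega(d^2)=\Omega(n^2)$. ∎

The bounds for $F_0$ and for triangles are tight up to constant factors. A single pass without catalytic memory can store the set of items in $O(n)$ bits, or the adjacency matrix in $O(n^2)$ bits. For these two problems, the clean memory needed is thus $\Theta(n)$ and $\Theta(n^2)$ respectively with one or two passes, and logarithmic with three.
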